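\documentclass[prl, aps, 12pt, tightenlines]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Steady Flux at Finite Force from Equilibrium Flux Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The competition method calculates a steady flux from equilibrium flux fluctuations, but only to first order in the force. We prove that these fluctuations, together with one kinetic constant, give an upper and a lower bound on the steady flux at every force. The particles may interact, and they may hop or diffuse. At weak force the two bounds meet at the Einstein relation. For diffusion the upper bound is optimal at every force, and the lower bound at all sufficiently small forces. For single-file conductors we obtain a sharp upper bound that needs no kinetic constant.
\end{abstract}

\maketitle

\section{Introduction}
A transport coefficient can be measured without applying a force, because it is contained in the flux fluctuations of the equilibrium state. Zhang \cite{Zhang} expressed this as a competition: the steady flux maximizes the flux entropy per unit time plus the entropy production. His calculations use idealized independent particles and are linear in the force. We ask what equilibrium fluctuations tell us when the particles interact and the force is not small.

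We set $k_B=1$. Let $X_\tau$ be the amount transported in a time $\tau$. A force $F$ produces a steady flux $J$ and an entropy production $\sigma=FJ$. In equilibrium, the probability that $X_\tau/\tau\approx j$ behaves as $e^{\tau S(j)}$ for long $\tau$. Thus $S$ is the long-time form of Zhang's $S_S/\tau$. The value of the competition maximum, at a trial force $k$, is
\begin{equation}\label{Lambda}
 \Lambda(k)=\max_j\,[S(j)+kj]=\lim_{\tau\to\infty}\frac1\tau\ln\langle e^{kX_\tau}\rangle_{\rm eq}=Dk^2+Bk^4+O(k^6).
\end{equation}
We also use $\Gamma(k)$, the slowest equilibrium relaxation rate at wave number $k$. It is defined below as an eigenvalue. For small $k$ it is the decay rate of $\langle e^{ikX_\tau}\rangle_{\rm eq}$, and $\Gamma(k)=-\Lambda(ik)$. For one atom it is a quasi-elastic line width \cite{CE}. Finally, $H$ is the relative entropy per unit time of the driven process with respect to the equilibrium process. For Brownian particles under a uniform force, $H=D_0F^2/4$, where $D_0$ is the short-time diffusion constant.

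Tab.~\ref{methods} compares four ways to get a flux from fluctuations.
\begin{table}[htbp]
\begin{tabular}{l|l|l|l}\hline
 & {\bf fluctuations used} & {\bf result at finite force} & {\bf exact as $F\to0$}\\ \hline
method 1 & equilibrium state & approximation & yes\\
method 2 & driven state & upper bound & yes\\
method 3 & equilibrium state, and $H$ & upper bound & no\\
method 4 & equilibrium state, and $H$ & upper and lower bounds & yes\\ \hline
\end{tabular}
\caption{Methods that relate the steady flux to flux fluctuations.}
\label{methods}
\end{table}

Method 1 is a maximum principle \cite{Onsager,Zhang,MaxCal}. With Onsager's weight, $S+\sigma/2={\rm maximum}$, it gives $J=DF$ to first order. Higher orders depend also on time-symmetric kinetic quantities \cite{MN,Basu,GL}, so in general $S$ does not determine them.

Method 2 is the thermodynamic uncertainty relation and its parabolic bound \cite{Gingrich,PBS}. It needs the fluctuations of the driven state. A variant \cite{DS2} uses an auxiliary equilibrium state, which must be built from the driven steady distribution.

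Method 3 is the fluctuation--response inequality of Dechant and Sasa \cite{DS1}, which is the closest earlier result. In our notation it reads $|kJ|\le\Lambda(k)+H$. For Brownian particles at weak force it gives $J/F\le\sqrt{DD_0}$. This can be much greater than the true value $D$.

Method 4 is the subject of this paper. We prove
\begin{equation}\label{main}
 \sup_{k>|F|/2}\frac{\Gamma(k)-H}{k^2-F^2/4}\ \le\ \frac JF\ \le\ \inf_{k}\frac{\Lambda(k)+H}{k^2+F^2/4}.
\end{equation}
The right inequality implies method 3, because $k^2+F^2/4\ge|kF|$. The left inequality has no counterpart there. Both sides tend to $D$ as $F\to0$.

We derive (\ref{main}) for ionic conduction and carry it over to thermal conduction and atomic diffusion, where we also show that it is optimal. We then remove $H$ for single-file conductors.

\section{ionic conduction}
Take finitely many ions on a periodic lattice, with any site energies, barriers and interactions. A state $x$ is a configuration of all the ions. We assume that the states are connected by jumps, and use the following notation.
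\begin{itemize}\setlength{\itemsep}{-2pt}
\item A jump $e$ leads from $x_e$ to $y_e$, and $\bar e$ is its reverse. Sums over $e$ include both.
\item The equilibrium rates $w_e>0$ obey detailed balance, $\pi(x_e)w_e=\pi(y_e)w_{\bar e}$.
\item A jump adds $d_e=-d_{\bar e}$ to $X$. For several fluxes, $d_e$, $F$, $J$ and $k$ are vectors.
\item For a function $\chi$ of the state, $\nabla_e\chi=\chi(y_e)-\chi(x_e)$.
\item The driven rates are $w_e\exp(f_e/2)$, with $f_e=F\cdot d_e-\nabla_eU$. The function $U$ is arbitrary, and $U=0$ is a uniform field. Other rate laws are treated at the end of this section.
\end{itemize}
The equilibrium fluctuations are governed by
\begin{equation}
 (L_k\phi)(x)=\sum_{e:\,x_e=x}w_e\left[\exp(k\cdot d_e)\phi(y_e)-\phi(x)\right].
\end{equation}
By the Perron--Frobenius theorem, $\Lambda(k)$ is a simple eigenvalue of $L_k$ with an eigenfunction $\phi_k>0$. In the scalar product with weight $\pi$, the adjoint of $L_k$ is $L_{-k}$, so $\Lambda$ is even. The operator $L_{ik}$ is self-adjoint, and we define $-\Gamma(k)$ as its largest eigenvalue.

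Let $\rho=h\pi$ be the driven steady distribution. Put
\begin{equation}
 p_e=\rho(x_e)w_e,\quad q_e=p_e\exp(f_e/2),\quad a_e=\sqrt{p_ep_{\bar e}},\quad u_e=\tfrac12(f_e-\nabla_e\ln h).
\end{equation}
Detailed balance gives $p_e=a_e\exp(-\frac12\nabla_e\ln h)$ and $q_e=a_e\exp u_e$. Stationarity means that $\sum q_e\nabla_e\chi=0$ for every $\chi$. Therefore
\begin{align}
 J&=\sum q_ed_e,\qquad \sigma=F\cdot J=\sum q_ef_e=2\sum a_eu_e\sinh u_e,\\
 H&=\sum\left(q_e\ln\frac{q_e}{p_e}-q_e+p_e\right)=\frac\sigma2-\sum(q_e-p_e).\label{H}
\end{align}
We will need the combination
\begin{equation}\label{I}
 I\equiv H-\frac\sigma4=\sum\left(p_e-a_e\cosh u_e+\tfrac12a_eu_e\sinh u_e\right).
\end{equation}

Next we view the steady state as a resistor network with conductances $g_e=a_e\sinh u_e/u_e$, where $g_e=a_e$ if $u_e=0$. Its conductance matrix $K$ is the symmetric matrix defined by
\begin{equation}\label{K}
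 k\cdot Kk=\min_\chi\ \tfrac12\sum g_e(k\cdot d_e+\nabla_e\chi)^2 .
\end{equation}
This is the nonequilibrium conductance matrix of Ref.~\cite{VLV}. The quantity $2u_e$ has the form $F\cdot d_e+\nabla_e\chi$. It is the minimizer for $k=F$, because $\sum g_eu_e\nabla_e\chi=\sum q_e\nabla_e\chi=0$ for every $\chi$. So $k\cdot KF=\sum g_eu_e\,k\cdot d_e=k\cdot J$, that is,
\begin{equation}
 J=KF .
\end{equation}

To link $K$ with the equilibrium state we use one elementary inequality. For real $u$, and for $c$ either real or purely imaginary,
\begin{equation}\label{cosh}
 \cosh c\ \ge\ \cosh u+\frac{\sinh u}{2u}(c^2-u^2).
\end{equation}
For real $c$, this says that $\cosh\sqrt z$ lies above its tangent at $z=u^2$. That function is convex for $z\ge0$, since its power series has positive coefficients. For $c=it$, combine the case $c=0$ with $\cos t\ge1-t^2/2$ and $\sinh u/u\ge1$. We multiply (\ref{cosh}) by $a_e$, sum, and use (\ref{I}):
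\begin{equation}\label{G}
 G(c)\equiv\sum(a_e\cosh c_e-p_e)\ \ge\ \tfrac12\sum g_ec_e^2-I .
\end{equation}

We first take $c$ real. Average the identity $\Lambda(k)=L_k\phi_k/\phi_k$ over $\rho$. The result is $\Lambda(k)=\sum(a_e\exp c_e-p_e)$, with $c_e=k\cdot d_e+\nabla_e\ln(\phi_k/\sqrt h)$. Since $c_{\bar e}=-c_e$ and $a_{\bar e}=a_e$, we have
\begin{equation}\label{real}
 \Lambda(k)=G(c)\ \ge\ k\cdot Kk-I .
\end{equation}

We then take $c$ imaginary. Let $\chi$ be the minimizer in (\ref{K}), and put $t_e=k\cdot d_e+\nabla_e\chi$. The function $\psi=\sqrt h\exp(i\chi)$ has unit norm. The Rayleigh principle gives
\begin{equation}\label{imag}
 -\Gamma(k)\ \ge\ \langle\psi,L_{ik}\psi\rangle=\sum(a_e\cos t_e-p_e)=G(it)\ \ge\ -k\cdot Kk-I .
\end{equation}
We have proved the following.

\medskip\noindent
{\bf Result 1.} {\it At every force, $J=KF$ with a symmetric matrix $K\ge0$ that satisfies}
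\begin{equation}\label{matrix}
 \Gamma(k)-I\ \le\ k\cdot Kk\ \le\ \Lambda(k)+I\qquad\text{\it for all real }k,
\end{equation}
{\it where $I=H-\sigma/4$. For one flux and $F\ne0$, this gives (\ref{main}).}
\medskip

The last statement follows from $I=H-KF^2/4$. In a uniform field $H=O(F^2)$. The choice $k^2=|F|$ then shows that both sides of (\ref{main}) equal $D+O(F)$.

The steady state need not be known in order to use Result 1. Take a uniform field $F>0$ and steps $d_e\in\{0,\pm1\}$. Let $R$ be the largest total equilibrium rate of backward jumps out of any state, and put
\begin{equation}
 \epsilon=1-e^{-F/2},\qquad \eta=F\epsilon-F^2/4 .
\end{equation}
The steady frequency $q_-$ of backward jumps is at most $Re^{-F/2}$. From (\ref{H}),
\begin{equation}
 H=J(F/2-\epsilon)+q_-\,[2\cosh(F/2)-2]\ \le\ J(F/2-\epsilon)+R\epsilon^2 .
\end{equation}
So $I\le R\epsilon^2-K\eta$, and (\ref{matrix}) gives
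\begin{equation}\label{lattice}
 \sup_{k^2>\eta}\frac{\Gamma(k)-R\epsilon^2}{k^2-\eta}\ \le\ \frac JF\ \le\ \inf_{k^2>-\eta}\frac{\Lambda(k)+R\epsilon^2}{k^2+\eta}.
\end{equation}
Apart from $F$, the bounds contain only equilibrium quantities.

As a check, take the ideal conductor of Ref.~\cite{Zhang} in continuous time. It has $N$ independent ions with mean jump time $\tau_0$, so $R=N/2\tau_0$ and $\Lambda=2R(\cosh k-1)$. At $k=F/2$ the upper bound reads $J\le2R\sinh(F/2)$. This is the exact flux at every field. At weak field it is half of the flux found in Ref.~\cite{Zhang}, and it agrees with the Nernst--Einstein relation.

Now consider other rate laws. Any rates with local detailed balance can be written $w_e\gamma_e\exp(f_e/2)$, where $\gamma_e=\gamma_{\bar e}$. Suppose $0<\gamma_-\le\gamma_e\le\gamma_+$, and put $r=\gamma_+/\gamma_-$. For Metropolis rates one may take $\gamma_\pm=\exp(\pm\max|f_e|/2)$. Define $K$, $H$, $I$ and $G$ with $w_e\gamma_e$ in place of $w_e$. Let $G_0$ be the function $G$ formed with the same $\rho$ and the original $w_e$. We can write
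\begin{equation}
 G(c)=\sum a_e(\cosh c_e-1)-\tfrac12\sum(\sqrt{p_e}-\sqrt{p_{\bar e}})^2 .
\end{equation}
For imaginary $c$ no term is positive, so $G(c)\le\gamma_-G_0(c)$. For real $c$ we have $r(\cosh c-1)\le\cosh(\sqrt r\,c)-1$, so $G(c)\le\gamma_-G_0(\sqrt r\,c)$. In (\ref{real}) and (\ref{imag}), the links to $\Lambda$ and $\Gamma$ now hold for $G_0$, while (\ref{G}) holds for $G$. Hence (\ref{matrix}) and (\ref{lattice}) remain true after the replacements
\begin{equation}\label{general}
 \Lambda(k)\to\gamma_-\Lambda(\sqrt r\,k),\qquad \Gamma(k)\to\gamma_-\Gamma(k),\qquad R\to\gamma_+R .
\end{equation}

\section{thermal conduction}
Consider a finite Markov system with energies $E(x)$, placed between two baths. Their inverse temperatures are $1/T_1=\beta-F/2$ and $1/T_2=\beta+F/2$. Each bath causes jumps that obey detailed balance at its own temperature. Internal jumps conserve energy and have symmetric rates. The equilibrium state is the one with $F=0$.

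Put $d_e=\frac12\nabla_eE$ for a jump caused by bath 1, $d_e=-\frac12\nabla_eE$ for bath 2, and $d_e=0$ for an internal jump. Then $J$ is the heat flux from bath 1 to bath 2. The ratio of a rate to its reverse rate is $\exp(-\beta\nabla_eE+Fd_e)$, which is the setting of the previous section.

So the heat flux obeys (\ref{main}), with the replacements (\ref{general}), at any temperature difference. If the bath rates are $\nu_e\exp(-\nabla_eE/2T_b)$ with fixed $\nu_e=\nu_{\bar e}$, no replacement is needed. When the baths also exchange particles, (\ref{matrix}) bounds the whole matrix of coupled transport coefficients.

\section{atomic diffusion}
Let $x$ collect the coordinates of finitely many overdamped atoms in a periodic box. The equilibrium density is $\pi\propto e^{-V}$, where the smooth function $V$ includes the interactions. The diffusion matrix $\mu(x)$ is smooth, symmetric and positive definite. We write $|v|^2=v\cdot\mu v$. The equilibrium generator is $L\phi=\pi^{-1}\nabla\cdot(\pi\mu\nabla\phi)$.

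The transported amount is $X_\tau=\theta\cdot(x_\tau-x_0)$, with unwrapped coordinates and a constant vector $\theta\neq0$. The operator $L_k=e^{-k\theta\cdot x}Le^{k\theta\cdot x}$ acts on periodic functions, and defines $\Lambda$, $\phi_k$ and $\Gamma$ as before. A force $f=F\theta-\nabla U$, with $U$ smooth and periodic, adds the drift $\mu f$.

For any smooth positive probability density $\rho=h\pi$, define
\begin{equation}\label{KI}
 K[\rho]=\min_\chi\int\rho\,|\theta+\nabla\chi|^2,\qquad I[\rho]=\frac14\int\rho\,|\nabla\ln h|^2 ,
\end{equation}
where $\chi$ is periodic. With $b=k\theta+\nabla\ln\phi_k$, the eigenvalue equation reads $\Lambda=\pi^{-1}\nabla\cdot(\pi\mu b)+|b|^2$. We average it over $\rho$, integrate by parts and complete the square:
\begin{equation}\label{dreal}
 \Lambda(k)=\int\rho\,|b-\tfrac12\nabla\ln h|^2-I[\rho]\ \ge\ k^2K[\rho]-I[\rho].
\end{equation}
The rate $\Gamma(k)$ is the minimum of $\int\pi|(\nabla+ik\theta)\psi|^2$ over normalized $\psi$. The trial function $\psi=\sqrt h\,e^{i\chi}$ gives
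\begin{equation}\label{dimag}
 \Gamma(k)\ \le\ \min_\chi\int\rho\,|k\theta+\nabla\chi|^2+I[\rho]=k^2K[\rho]+I[\rho].
\end{equation}
With $\rho=\pi$, these two inequalities give $K[\pi]=D$ and $\Gamma\le Dk^2\le\Lambda$.

Now let $\rho$ be the steady density, and put $\xi=f-\nabla\ln h$. The probability current $\rho\mu\xi$ has no divergence. So $\xi/F$ is the minimizing field in (\ref{KI}), and $\sigma=FJ=\int\rho|\xi|^2=F^2K[\rho]$. For the same reason the cross term vanishes in
\begin{equation}
 H=\frac14\int\rho\,|f|^2=\frac14\int\rho\,|\xi+\nabla\ln h|^2=\frac\sigma4+I[\rho].
\end{equation}
Thus Result 1 holds for diffusion too.

In the rest of this section $\mu$ is constant. For a uniform force, $H=D_0F^2/4$ with $D_0=|\theta|^2$. This constant is itself an equilibrium flux fluctuation, since $\langle X_\tau^2\rangle_{\rm eq}\sim2D_0\tau$ as $\tau\to0$. We obtain
\begin{equation}\label{uniform}
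 \sup_{k>|F|/2}\frac{4\Gamma(k)-D_0F^2}{4k^2-F^2}\ \le\ \frac JF\ \le\ \inf_k\frac{4\Lambda(k)+D_0F^2}{4k^2+F^2}.
\end{equation}

This controls the error of the linear law. Let $B_*$ be the supremum over $k$ of $\max(\Lambda-Dk^2,\,Dk^2-\Gamma)/k^4$. It is finite, by (\ref{Lambda}) near $k=0$ and by $\Gamma\ge0$ and $\Lambda=O(k^2)$ at large $k$. From (\ref{matrix}), $|K-D|k^2\le B_*k^4+I$ for all $k$, where $I=F^2(D_0-K)/4$. Optimizing over $k$ gives, at every force,
\begin{equation}\label{error}
 (J/F-D)^2\ \le\ B_*F^2\,(D_0-J/F).
\end{equation}
At weak force, write $J=DF+J_2F^2+O(F^3)$. Put $k^2=\alpha|F|$ in (\ref{matrix}) and let $F\to0$. We get $|J_2|\alpha\le B\alpha^2+(D_0-D)/4$ for every $\alpha>0$, so
\begin{equation}\label{rect}
 J_2^2\ \le\ B\,(D_0-D).
\end{equation}
The fluctuation theorem relates $J_2$ to the change of the noise with the force \cite{AG}. Inequality (\ref{rect}) limits rectification by the fourth cumulant at zero force.

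The size of the gap in (\ref{uniform}) can be seen for one atom with $\mu=\theta=1$ and $V=\varepsilon\cos Qx$. To second order in $\varepsilon$,
\begin{equation}
 1-\frac{\Lambda(k)}{k^2}=\frac{\varepsilon^2}{2}\frac{Q^2}{Q^2+4k^2},\qquad 1-\frac JF=\frac{\varepsilon^2}{2}\frac{Q^2}{Q^2+F^2}.
\end{equation}
For $0<F<Q$, the two bounds at $4k^2=QF$ replace the last denominator by $(Q\pm F)^2$.

We next ask whether better bounds exist. We assume $D<D_0$, and begin by making (\ref{dreal}) an equality. The functions $\Psi_\pm=e^{\pm k\theta\cdot x}\phi_{\pm k}$ are eigenfunctions of $L$ with the same eigenvalue. So
\begin{equation}\label{W}
 \nabla\cdot\left[\pi\mu(\Psi_-\nabla\Psi_+-\Psi_+\nabla\Psi_-)\right]=0 .
\end{equation}
Take $h=\Psi_+\Psi_-$, normalized, and $c=b-\frac12\nabla\ln h$. Then (\ref{W}) says that $\rho\mu c$ has no divergence. So $c/k$ is the minimizing field in (\ref{KI}), and (\ref{dreal}) is an equality. This $\rho$ is the steady density for the force
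\begin{equation}\label{fk}
 f_k=(F/k)\,c+\nabla\ln h ,
\end{equation}
which has the required form $F\theta-\nabla U$.

The same construction makes (\ref{dimag}) an equality for small $k$. The slowest mode is then simple and close to $1$, so it can be written $\sqrt h\,e^{i\chi}$ with $h>0$ and $\chi$ periodic. We use $\Psi_\pm=\sqrt h\,e^{\pm i(k\theta\cdot x+\chi)}$ and $c=k\theta+\nabla\chi$ in (\ref{W}) and (\ref{fk}).

We now locate the best $k$ in the upper bound. The equality case and $K[\rho]\le D_0$ give $\Lambda\le D_0k^2$. A constant $\rho$ in (\ref{dreal}) shows that $D_0k^2-\Lambda$ is bounded. The ratio on the right of (\ref{uniform}) therefore equals $D_0$ at $k=0$ and tends to $D_0$ as $k\to\infty$. It is less than $D_0$ for small $k>0$. So it has a minimum $M$ at some $k_*>0$. Let $K'$ and $H'$ belong to the force $f_{k_*}$. The two functions
\begin{equation}\label{touch}
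 \Lambda(k)+H'-K'(k^2+F^2/4),\qquad \Lambda(k)+D_0F^2/4-M(k^2+F^2/4)
\end{equation}
are nonnegative and vanish at $k_*$. Their derivatives vanish there too. Hence $K'=M$, and then $H'=D_0F^2/4$.

For the lower bound, note first that $\Gamma(k)<Dk^2$ for all $k\ne0$. Otherwise the trial function with $\rho=\pi$ would be an eigenfunction. This would force $|\theta+\nabla\chi|^2=D$ everywhere for the minimizer in $K[\pi]$, whereas the value at a maximum of $\chi$ is $D_0$. Also, $\Gamma$ is bounded, as one sees by trying the periodic plane wave whose wave vector is nearest to $-k\theta$. So $\sup_{k\ge\delta}\Gamma/k^2<D$ for every $\delta>0$.

The ratio on the left of (\ref{uniform}) tends to $-\infty$ as $k\to|F|/2$, and its supremum tends to $D$ as $F\to0$. For small $F$ the supremum is therefore attained at a small $k_*$. There $\Gamma$ is differentiable, and the argument of (\ref{touch}) applies again.

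\medskip\noindent
{\bf Result 2.} {\it Take any of these diffusions with constant $\mu$ and $D<D_0$. For every $F\neq0$, some force $F\theta-\nabla U$ with $H=D_0F^2/4$ attains the upper bound in (\ref{uniform}). For every sufficiently small $F\ne0$, another such force attains the lower bound.}
\medskip

In these ranges, no function of the equilibrium dynamics, $F$ and $H$ can be a better bound.

The forces (\ref{fk}) are in general not uniform. But the upper bound is also approached with a uniform force. Take one atom with $\mu=\theta=1$. Fix $0<k<F/2$ and $0<\lambda<k^2$. The equation
\begin{equation}\label{roots}
 (kv/F)^2-(F-v)^2/4=\lambda
\end{equation}
has roots $0<v_1<F<v_2$. Choose fractions $\alpha_1+\alpha_2=1$ with $\sum\alpha_iv_i=F$. Let $V$ have period $\ell$, and slope $F-v_i$ on an interval of length $\alpha_i\ell$. Round the corners over a fixed length, and let $\ell\to\infty$.

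The ratio $y$ of the steady density to the probability current solves $y'=(F-V')y-1$. Its mean is $1/J$. It lies between $1/v_2$ and $1/v_1$, and approaches $1/v_i$ exponentially away from the corners. So $1/J\to\sum\alpha_i/v_i$. Dividing (\ref{roots}) by $v_i$ and averaging, we find
\begin{equation}
 J/F\to(4\lambda+F^2)/(4k^2+F^2).
\end{equation}
In equilibrium the eigenvalue equation is $b'=\lambda+V'b-b^2$. Its stable values on the two intervals are $(F-v_i)/2+kv_i/F$. It has a periodic solution between these values, which again approaches them exponentially. The mean $k_\ell$ of this solution tends to $k$, and $\Lambda(k_\ell)=\lambda$. So the upper bound becomes exact as $\ell\to\infty$.

\section{single-file conduction}
In a narrow channel the quantity $H$ is not needed. Take one flux and $F>0$. We call a conductor {\it ordered} if the driven and the equilibrium process can be run together, from the same state, so that $X_\tau^{\rm driven}\ge X_\tau^{\rm eq}$ at all times.

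One atom on a line with $f\ge0$ is ordered, because we may use the same noise in both processes. A second example is a ring of $\ell$ sites with $N<\ell$ ions, at unwrapped positions $x_1<\dots<x_N<x_1+\ell$. The energy is
\begin{equation}
 E=\sum_iV(x_i)+\sum_{i<j}W(x_j-x_i).
\end{equation}
Here $V$ is any function of period $\ell$. The function $W(z)=W(\ell-z)$ is convex, and is infinite only at $z=0$ and $z=\ell$. This includes hard cores with nearest-neighbor or Coulomb repulsion. An ion hops to a neighboring site at the rate $\nu\exp(-\Delta E/2T)$, where $\nu$ may depend on the bond. The driven rates are any rates with local detailed balance that lower no forward rate and raise no backward rate.

To see that this ring is ordered, let $x$ be the equilibrium copy and $x'$ the driven copy. Suppose that $x_j\le x_j'$ for all $j$ and that $x_i=x_i'$. By the convexity of $W$, a forward hop of ion $i$ costs no more energy in $x'$ than in $x$, and a backward hop costs no less. Let the two copies of ion $i$ hop together at the smaller of their two rates, which is the standard coupling \cite{Liggett}. Then $x_i$ never hops forward alone, and $x_i'$ never hops backward alone. The order is preserved.

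Let $\Lambda_F(k)$ be the generating function (\ref{Lambda}) of the driven process. It obeys the parabolic bound \cite{Gingrich,PBS},
\begin{equation}\label{parabola}
 \Lambda_F(k)\ \ge\ K(k+F/2)^2-\sigma/4=Kk(k+F).
\end{equation}
In our notation, one obtains this by averaging the driven eigenvalue equation over $\rho$. For hopping the average is $\sum(a_e\cosh c_e-q_e)$, where $c_e$ is $(k+F/2)d_e$ plus a gradient, and (\ref{cosh}) applies. For diffusion it is $\int\rho|b+\xi/2|^2-\sigma/4$, and (\ref{KI}) applies.

For $k\ge0$, the ordering gives $\Lambda_F(-k)\le\Lambda(-k)=\Lambda(k)$. With (\ref{parabola}), we get $\Lambda(k)\ge Kk(k-F)$. Since $J\ge0$ and $\Lambda$ is even, we also get $S(J)=\inf_{k\ge0}[\Lambda(k)-kJ]\ge-KF^2$.

\medskip\noindent
{\bf Result 3.} {\it For an ordered conductor, at every force $F>0$,}
\begin{equation}\label{ordered}
 \frac JF\ \le\ \inf_{k>F}\frac{\Lambda(k)}{k(k-F)},\qquad\quad S(J)+\sigma\ \ge\ 0 .
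\end{equation}

The first bound tends to $D$ as $F\to0$. The second gives an exact meaning to Zhang's combination, in which $\sigma$ has weight one: it is never negative at the true steady flux.

Both bounds are sharp. Take one atom with $\mu=\theta=1$ and period $\ell$. Let $f\ge0$ be supported in $[0,1]$ within each period, with integral $F\ell$, and let $V'=f-F$. The driven drift is the constant $F$, so $J/F=1$. Fix $k>F$ and $\delta>0$. For large $\ell$ there is a smooth periodic function $b$ of mean $k$ that vanishes on $[0,1]$ and obeys $0\le b\le k+\delta$ and $b'\ge-\delta$. For $\Psi=\exp(-\int b)$,
\begin{equation}
 L\Psi/\Psi=-b'+b(b-F)\ \le\ \delta+(k+\delta)(k+\delta-F).
\end{equation}
The principal eigenvalue $\Lambda(-k)=\Lambda(k)$ is at most the supremum of the left side. Together with (\ref{ordered}), this shows that $\Lambda(k)\to k(k-F)$ as $\ell\to\infty$, for every $k>F$. Taking $k$ close to $F$ shows that $S(J)+\sigma\to0$ as well.

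\section{discussion}
Several of our tools are known. Averaging an eigenvalue equation over a trial density goes back to Donsker and Varadhan \cite{DV}. The real case of (\ref{cosh}) is dual to the quadratic estimate of Ref.~\cite{Gingrich}. The density $\pi\phi_k\phi_{-k}$ is that of the process conditioned on a flux \cite{NS,CT}. A trial function with fixed amplitude and free phase was used by Leggett to bound a superfluid fraction \cite{Leggett}. The new step is to test the {\it equilibrium} operator with the {\it driven} steady density, at real and at imaginary $k$. The same two quantities, $K$ and $I$, appear in both tests, and both are fixed by $J$ and $H$ when there is one flux.

Without the ordering, some information such as $H$ is necessary. The force (\ref{fk}) gives $J/F\ge\Lambda(k)/k^2$, which tends to $D_0$ as $k\to\infty$. This happens however small $F$ and $D$ are.

The upper bounds can be used with a finite observation time. For every $\tau>0$,
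\begin{equation}
 \Lambda(k)\ \le\ \frac1\tau\ln\max_x\langle e^{kX_\tau}\rangle_x ,
\end{equation}
where $x$ is the starting state of the equilibrium process. This holds because the maximum is the supremum norm of the operator $e^{\tau L_k}$.

The upper bounds contain no factor that grows with the system. They keep their form when $J$, $\Lambda$, $H$, $R$ and $D_0$ are all divided by the volume. The lower bound is more limited. If $X$ changes by a multiple of $\ell$ along every closed path, then $\Gamma$ has period $2\pi/\ell$, and so $\Gamma\le D(\pi/\ell)^2$. The left side of (\ref{uniform}) is then positive only if $|F|\ell<2\pi$. It is useful for a periodic cell, but not for an infinite disordered medium. Weak-force estimates for diffusion in such media have been obtained by other means \cite{BX}.

We have assumed hopping or overdamped motion throughout. The viscosity and thermal conductivity of a dilute gas, which Ref.~\cite{Zhang} also estimates, involve inertia and are not covered.

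\section{conclusion}
Equilibrium flux fluctuations do not determine the steady flux at finite force, but they bound it. The competition maximum $\Lambda(k)$ gives an upper bound, and the relaxation rate $\Gamma(k)$ gives a lower bound. These bounds hold for interacting ions, for heat carried by a jump process, and for interacting Brownian atoms, and they meet at the Einstein relation.

For diffusion they give the error estimate (\ref{error}) and the rectification bound (\ref{rect}), and they are optimal in the sense of Result 2. For single-file conductors, the flux entropy alone gives the sharp bounds (\ref{ordered}).

\end{document}
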